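# A short proof of the Tu–Xu theorem on equivariant gerbes and periodic cyclic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Tu and Xu's *Periodic cyclic homology and equivariant gerbes* provides equivariant chain maps from the equivariant periodic cyclic complex of a gerbe algebra to twisted equivariant forms on the fixed point sets. We prove it by applying Stokes' theorem to one explicit differential form, which is closed because a sum telescopes. The proof needs no curved differential algebras, traces or pseudo-étale structures. It also supplies a correction that the original formula needs for groups of positive dimension.

## 1. Introduction

**Known results.** Connes [Co] identified the periodic cyclic homology of $C^\infty(M)$ with de Rham cohomology. Block and Getzler [BG] extended this to actions of a compact Lie group $G$. Mathai and Stevenson [MS] treated gerbes without a group action. They used the Jaffe–Lesniewski–Osterwalder (JLO) formula [JLO] as adapted by Gorokhovsky [Go], and noted that Quillen's formalism [Qu] gives the same map. Gerbes on orbifolds are treated in [TX06], and discrete group actions in [An].

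For a compact Lie group and an equivariant gerbe together, the chain maps are the main theorem of Tu and Xu [TX, Theorems 4 and 4.8]. Theirs is the only argument I know in this generality. It has three stages:

1. An abstract theorem on curved differential graded $G$-algebras with traces, proved by a term-by-term JLO computation (§§3.2–3.3).
2. Pseudo-étale structures, "nice" immersions and compatible measures (§§4.1–4.2).
3. The construction of a curved algebra of kernels and of a trace on it, with the identities they must satisfy (§§4.3–4.4).

**What is new.** We prove the full theorem without any of these structures. We write down two even forms with values in line bundles, a *jump* and an *arc*. The equivariant differential multiplies each of them by a difference $\beta(\text{end})-\beta(\text{start})$. Around a loop of jumps and arcs these differences telescope to the 3-curvature. Stokes' theorem then gives the chain map.

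The proof is Section 3. It uses only calculus on finite-dimensional manifolds, and no result of [TX]. It also gives slightly more than the original statement: the connection need not be $G$-basic, and the maps are defined on the direct product complex as well as the direct sum.

The content of such a theorem lies in the particular maps, since zero is also a chain map. Ours are germs of functions of a Lie algebra variable $X$. They equal the maps of Tu and Xu at $X=0$, and hence identically for finite $G$. For $X\ne0$ a change is necessary: Section 4 shows that the formula printed in [TX] fails to be a chain map already for the circle acting on a point.

**Borrowed ideas.** Obtaining $b$ from the faces of a simplex, and Connes' operator from rotation of the circle, comes from the theory of iterated integrals [Ch, Jo, GJP]. The jump and the arc are modelled on superfields and super parallel transport, as in [BH]. Related forms for gerbes on loop spaces appear in [HM].

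## 2. The theorem

### The gerbe and its algebra

Let a compact Lie group $G$ act on the right on a compact manifold $M$. Let $S$ be a right $G$-manifold with an invariant smooth positive density $ds$. Let $Y\subset M\times S$ be an invariant open set that projects onto $M$, and put $H=Y\times_MY$.

We are given an *equivariant bundle gerbe with connection*. This is an equivariant line bundle $L\to H$ with an invariant connection $\nabla$, together with multiplication isomorphisms
$$L_{y,y'}\otimes L_{y',y''}\to L_{y,y''}$$
that are associative, equivariant and connection-preserving. In particular, the units $1\in L_{y,y}$ form a parallel section over the diagonal. The group acts on sections by $(ha)(y,y')=a(yh,y'h)h^{-1}$.

We are also given an equivariant curving $B_G\in\Omega^2_G(Y)$ with 3-curvature $\eta_G\in\Omega^3_G(M)$, in the sense of [St]. For $X\in\mathfrak g$ write
$$F=2\pi i\,B_G(X),\qquad \eta=2\pi i\,\eta_G(X).$$
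The defining equations of the curving and the 3-curvature are
$$(\nabla+\iota_X)^2=\mathcal L_X+\mathrm{pr}_2^*F-\mathrm{pr}_1^*F,\qquad (d+\iota_X)F=\eta. \tag{1}$$
We omit pullbacks from $M$ from the notation.

Let $A=C_c^\infty(H,L)$. Writing $a(s,s')$ for the value of $a$ at $((m,s),(m,s'))$, the product is
$$(aa')(s,s'')=\int_S a(s,s')\,a'(s',s'')\,ds'.$$
Integrands are always extended by zero outside their domain.

*This includes the hypotheses of* [TX, Theorem 4.8]. There $Y=\coprod_{i\in I}U_i\times G$ for an open cover $(U_i)$ of $M$, with projection $(x,i,h)\mapsto xh$. Take $S=I\times G$ with Haar measure. The map
$$(x,i,h)\mapsto (xh,(i,h))$$
embeds $Y$ equivariantly as an open subset of $M\times S$. Any other invariant smooth Haar system is $w\,ds$ for an invariant function $w>0$ on $Y$. Multiplying kernels by $\sqrt{w(y)w(y')}$ identifies its convolution $G$-algebra with $A$. Finally, every representative of the class $\alpha=[\eta_G]$ can be obtained by adding an element of $\Omega^2_G(M)$ to $B_G$.

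### The source complex

We use the completed tensor product: $A^{\otimes n}$ consists of the compactly supported smooth sections of $L^{\boxtimes n}$ over $H^n$. Formulas are written for elementary tensors. They involve only differentiating, restricting, multiplying and integrating kernels, so they extend to all tensors by linearity and continuity.

Let $\tilde A=A\oplus\mathbb C1$. An element of $CC_k^G(A)$ is a smooth map $c:G\to\tilde A\otimes A^{\otimes k}$ satisfying
$$c(h^{-1}\gamma h)=h^{-1}c(\gamma).$$
Since $G$ is compact, its values are supported in a common compact set.

The differentials act on each value $z=c(\gamma)$. For $z=a_0\otimes\dots\otimes a_k$ we have $bz=\sum_{j=0}^k(-1)^jb_jz$, where
$$\begin{aligned}
b_jz&=a_0\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_k\qquad(j<k),\\
b_kz&=(\gamma^{-1}a_k)a_0\otimes a_1\otimes\dots\otimes a_{k-1},
\end{aligned}$$
and $b=0$ in degree $0$. If $a_0\in A$, put
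$$rz=\gamma^{-1}a_k\otimes a_0\otimes\dots\otimes a_{k-1},\qquad \mathcal Bz=\sum_{i=0}^k(-1)^{ki}\,1\otimes r^iz.$$
If $a_0=1$, then $\mathcal Bz=0$.

Let $PC^G(A)=\prod_kCC_k^G(A)$, graded by parity, with differential $b+\mathcal B$. The direct sum used in [TX] is a subcomplex.

### The target complex

For $g\in G$, let $M^g$ be the fixed point set and $G^g$ the centralizer, with Lie algebra $\mathfrak g^g$. For $m\in M^g$, identify all the lines $L_{y,yg^{-1}}$, with $y$ over $m$, by the rule
$$[u\cdot v]=[v\cdot(ug^{-1})],\qquad u\in L_{y,y'},\quad v\in L_{y',yg^{-1}}. \tag{2}$$
Here $ug^{-1}$ denotes the action of $g^{-1}$ on $u$. These identifications are transitive by associativity, and they preserve the connection because multiplication and the action do. They therefore define a line bundle $L^g\to M^g$ with connection $\nabla_g$. By (1) and the invariance of $B_G$, its $G^g$-equivariant curvature is zero.

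This is the flat bundle of [TX, §§2.4 and 4.4]. In their notation, for $y=(x,1)$ the line $L_{y,yg^{-1}}$ is the fibre over $(x,g,x)$, and (2) is conjugation by $(x,1,x')$.

Let $\bar\Omega_g$ be the space of germs at $0$ of smooth $G^g$-equivariant maps $\mathfrak g^g\to\Omega(M^g,L^g)$. Its differential is
$$d^\alpha=\nabla_g+\iota_X-\eta .$$
The action of $h\in G$ induces $\phi_h:\bar\Omega_g\to\bar\Omega_{h^{-1}gh}$, where $(\phi_h\mu)(\mathrm{Ad}_{h^{-1}}X)$ is the push-forward of $\mu(X)$ by $h$.

### Statement

Put $\Delta_k=\{0=t_0\le t_1\le\dots\le t_k\le1\}$, oriented by $dt_1\cdots dt_k$.

**Theorem.** *There are chain maps*
$$\tau_g:(PC^G(A),\,b+\mathcal B)\to(\bar\Omega_g,\,d^\alpha),\qquad g\in G,$$
*given by formula (6) below, with the following properties.*

(a) $\tau_{h^{-1}gh}=\phi_h\circ\tau_g$ *for all* $g,h\in G$.

(b) $\tau_g$ *vanishes on* $CC_k^G(A)$ *for* $k>\dim M$.

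(c) *If* $c\in CC_k^G(A)$ *and* $c(g)=a_0\otimes\dots\otimes a_k\in A^{\otimes(k+1)}$, *then*
$$\tau_g(c)(0)=\int_{\Delta_k}\int_{S^{k+1}}\big[a_0(s_0,s_1)\,\nabla a_1(s_1,s_2)\cdots\nabla a_k(s_k,s_{k+1})\big]\;e^{2\pi i\sum_{j=0}^k(t_{j+1}-t_j)B_{s_{j+1}}}\,ds\,dt.$$
*Here* $s_{k+1}=s_0g^{-1}$ *and* $t_{k+1}=1$, *the derivatives are taken along* $M^g$, *and* $B_s$ *is the pullback of* $B_G(0)$ *by* $m\mapsto(m,s)$.

In particular, the $\tau_g$ induce maps $HP^G_\bullet(A)\to H^\bullet(\bar\Omega_g,d^\alpha)$, with either the product or the sum convention. The expression in (c) is the JLO formula of [TX] at $X=0$, written out in kernels.

## 3. Proof

Fix $g\in G$ and $X\in\mathfrak g^g$. Put $N=M^g$ and $\gamma=ge^X$. On any product $N\times\mathbb R^n$, with time coordinates $t_j$, set
$$T=\sum_j\frac{\partial}{\partial t_j},\qquad V=X_N+T,\qquad D=\nabla+\iota_V,$$
where $X_N$ is the vector field generated by $X$. On scalar forms, $\nabla$ means $d$. The operator $D$ obeys the Leibniz rule, and it commutes with pullback along maps that intertwine the vector fields $V$.

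### Step 1. Jumps and arcs

For $s\in S$ put
$$y_s(t)=(m,se^{tX}).$$
We regard this as a map of $(m,t)\in N\times\mathbb R$ to $Y$, defined where its value lies in $Y$. The label $s$ is a parameter and is never differentiated. Let $F_s(t)$ be the pullback of $F$ by this map.

The flow $(m,t)\mapsto(me^{uX},t+u)$ of $V$ carries $y_s(t)$ to $y_s(t)e^{uX}$. Hence (1) pulls back to
$$D^2=\mathcal L_V+F_{s'}(t')-F_s(t)\ \text{ on }L_{y_s(t),\,y_{s'}(t')},\qquad DF_s(t)=\eta. \tag{3}$$

For $a\in A$ let $\tilde a=(e^{-tX}a)(y_s(t),y_{s'}(t))$. This section is invariant under the flow of $V$. The **jump** from $y_s(t)$ to $y_{s'}(t)$ is the even form on $N\times\mathbb R$
$$J_a(s,s';t)=D(dt\,\tilde a)=\tilde a-dt\wedge\nabla\tilde a .$$

Write $F_s(u)=f(u)+du\wedge\psi(u)$, where $f(u)$ is an even form and $\psi(u)$ a one-form along $N$. Suppose the path $y_s([t,t'])$ lies in $Y$. Let $p\in L_{y_s(t),y_s(t')}$ be obtained from the unit at $t'=t$ by parallel transport in $t'$. The **arc** from $y_s(t)$ to $y_s(t')$ is the even form on $N\times\mathbb R^2$
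$$P_s(t,t')=\exp\Big(\int_t^{t'}f(u)\,du\Big)\,p .$$
It contains neither $dt$ nor $dt'$, and $P_s(t,t)=1$.

**Lemma 1.** *Put* $\beta_s(t)=t\eta+dt\wedge F_s(t)$. *Then*
$$DJ_a(s,s';t)=\big(\beta_{s'}(t)-\beta_s(t)\big)J_a(s,s';t),$$
$$DP_s(t,t')=\big(\beta_s(t')-\beta_s(t)\big)P_s(t,t').$$

*Proof.* Since $dt\,\tilde a$ is $V$-invariant, (3) gives
$$DJ_a=D^2(dt\,\tilde a)=(F_{s'}(t)-F_s(t))\,dt\,\tilde a.$$
As $dt\,\tilde a=dt\wedge J_a$, this is the first identity.

For the second, write $Dp=\nabla p=\xi p$. By construction, the one-form $\xi$ annihilates $\partial/\partial t'$. Since the unit is parallel, $\xi$ therefore vanishes at $t'=t$. By (3), the curvature $d\xi$ is the two-form part of $F_s(t')-F_s(t)$. Cartan's formula gives $\mathcal L_{\partial/\partial t'}\xi=\psi(t')$, so
$$\xi=\int_t^{t'}\psi(u)\,du .$$
The part of the equation $DF_s(u)=\eta$ without $du$ reads $(d_N+\iota_X)f(u)+\psi(u)=\eta$. Consequently
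$$\xi+D\int_t^{t'}f(u)\,du=(t'-t)\eta+dt'\wedge f(t')-dt\wedge f(t)=\beta_s(t')-\beta_s(t).\qquad\square$$

### Step 2. The loop form

Let $\Lambda_k=\{t_0\le\dots\le t_k\le t_0+1\}\subset\mathbb R^{k+1}$. Given $t\in\Lambda_k$ and labels $s_0,\dots,s_k$, put
$$t_{k+1}=t_0+1,\qquad s_{k+1}=s_0\gamma^{-1}.$$
These choices close the loop up to $g^{-1}$, because
$$y_{s\gamma^{-1}}(t+1)=y_s(t)g^{-1}. \tag{4}$$
For $z=a_0\otimes\dots\otimes a_k\in A^{\otimes(k+1)}$ define
$$\omega(z)=\int_{S^{k+1}}\Big[\prod_{j=0}^kJ_{a_j}(s_j,s_{j+1};t_j)\,P_{s_{j+1}}(t_j,t_{j+1})\Big]\,ds_0\cdots ds_k. \tag{5}$$
The product is taken in increasing order of $j$. By (4), it has values in $L_{y,yg^{-1}}$ with $y=y_{s_0}(t_0)$. Thus $\omega(z)$ is an even $L^g$-valued form on $N\times\Lambda_k$.

We check that (5) is well defined and smooth, jointly in $X$, for $X$ near $0$. Choose an invariant compact set $K\subset Y$ such that $z$ is supported in $(K\times_MK)^{k+1}$. The integrand is defined on the open set where all the paths $y_{s_{j+1}}([t_j,t_{j+1}])$ lie in $Y$. It vanishes off the closed set where all these paths start in $K$. The paths have duration at most $1$, so for small $X$ this closed set is contained in the open one. Extension by zero is therefore smooth, and it has compact support in the labels. From now on $X$ is this small.

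Define maps between the spaces $\Lambda_k$ by
$$\begin{aligned}
q(t_0,\dots,t_k)&=(t_1,\dots,t_k),\\
\rho(t_0,\dots,t_k)&=(t_1,\dots,t_k,t_0+1),\\
\delta_j(t_0,\dots,t_{k-1})&=(t_0,\dots,t_j,t_j,\dots,t_{k-1})\qquad(j<k),\\
\delta_k(t_0,\dots,t_{k-1})&=(t_0,\dots,t_{k-1},t_0+1).
\end{aligned}$$
All of them intertwine the vector fields $T$. Extend $\omega$ to $\tilde A\otimes A^{\otimes k}$ by
$$\omega(1\otimes z)=q^*\omega(z),$$
and by $\omega(1)=0$ in degree $0$.

**Lemma 2.** *For* $z\in\tilde A\otimes A^{\otimes k}$:

(i) $(D-\eta)\,\omega(z)=0$.

(ii) *Pullback by the translation* $t_j\mapsto t_j+u$ *of all times takes* $\omega(z)$ *to* $\omega(e^{-uX}z)$.

(iii) $\rho^*\omega(z)=\omega(rz)$ *if* $z\in A^{\otimes(k+1)}$.

(iv) $\delta_j^*\omega(z)=\omega(b_jz)$ *for* $k\ge1$ *and* $0\le j\le k$.

*Proof.* First let $z\in A^{\otimes(k+1)}$.

(i) All factors in (5) are even. By Lemma 1, $D$ multiplies their product by a telescoping sum, whose value is $\beta_{s_0\gamma^{-1}}(t_0+1)-\beta_{s_0}(t_0)$. This equals $\eta$, by (4) and the $g$-invariance of $F$.

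(ii) Since $y_s(t+u)=y_{se^{uX}}(t)$, the translation replaces each $s_j$ by $s_je^{uX}$ and each $a_j$ by $e^{-uX}a_j$. The density $ds$ is invariant.

(iii) By (4) and the $g$-invariance of $\nabla$ and $F$,
$$J_{\gamma^{-1}a}(s,s';t)\,g^{-1}=J_a(s\gamma^{-1},s'\gamma^{-1};t+1),\qquad P_s(t,t')\,g^{-1}=P_{s\gamma^{-1}}(t+1,t'+1).$$
In the integrand of $\omega(rz)$, use (2) to move the first jump and the first arc to the end. The result is the integrand of $\omega(z)$ at the times $\rho(t)$ and the labels $(s_1,\dots,s_k,s_0\gamma^{-1})$. Now use the invariance of $ds$.

(iv) Let $j<k$. On the face $t_j=t_{j+1}$, the arc between the jumps of $a_j$ and $a_{j+1}$ equals $1$. The label $s_{j+1}$ then occurs only in these two jumps. The Leibniz rule, $dt\wedge dt=0$ and the invariance of $ds$ give
$$\int_SJ_a(s,s';t)\,J_{a'}(s',s'';t)\,ds'=J_{aa'}(s,s'';t),$$
which proves the claim. The case $j=k$ follows from (iii), since $b_k=b_0r$ and $\delta_k=\rho\delta_0$.

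Now let $z=1\otimes z'$. Statements (i) and (ii) follow by pulling back along $q$. For (iv), the faces $b_jz$ are $z'$, $1\otimes b_{j-1}z'$ and $rz'$ for $j=0$, $0<j<k$ and $j=k$ respectively. In the same three cases, $q\delta_j$ equals $\mathrm{id}$, $\delta_{j-1}q$ and $\rho$. So the claim follows from the cases already proved. $\square$

### Step 3. Stokes' theorem

The simplex $\Delta_k$ is the slice $t_0=0$ of $\Lambda_k$. When integrating over times, we first move the $dt$'s to the left. Put $\varepsilon_k=(-1)^{k(k+1)/2}$. For $c\in CC_k^G(A)$ define
$$\boxed{\ \tau_g(c)(X)=\varepsilon_k\int_{\Delta_k}\omega\big(c(ge^X)\big).\ } \tag{6}$$
This is a smooth germ in $X$, with values in $L^g$-valued forms on $N$ of the same parity as $k$.

*Properties (a)–(c).* The product, $\nabla$, $B_G$ and $ds$ are all $G$-invariant. Translating $m$ and the labels by $h$ therefore carries the construction for $(g,X,z)$ to the construction for $(h^{-1}gh,\mathrm{Ad}_{h^{-1}}X,h^{-1}z)$. Since $c(h^{-1}\gamma h)=h^{-1}c(\gamma)$, this proves (a). Taking $h\in G^g$ shows that $\tau_g(c)$ belongs to $\bar\Omega_g$.

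Each $dt_j$ in $\omega$ comes from a jump, where it is multiplied by a one-form along $N$. This proves (b), so $\tau_g$ is defined on the direct product.

At $X=0$ we have $\tilde a=a(s,s')$ and $P_s(t,t')=e^{2\pi i(t'-t)B_s}$. Moreover,
$$(-dt_1\nabla a_1)\cdots(-dt_k\nabla a_k)=\varepsilon_k\,dt_1\cdots dt_k\,\nabla a_1\cdots\nabla a_k.$$
This proves (c).

*The chain map identity.* Write $z=c(\gamma)$ and $\omega=\omega(z)$. Lemma 2(i) says
$$(d^\alpha+d_t+\iota_T)\,\omega=0,$$
where $d_t$ is the exterior derivative in the times. Integrate this over $\Delta_k$. The operator $d^\alpha$ anticommutes with each $dt_j$, and $(-1)^{k+1}\varepsilon_k=\varepsilon_{k+1}=-\varepsilon_{k-1}$. Stokes' theorem therefore gives
$$d^\alpha\tau_g(c)(X)=-\varepsilon_{k-1}\int_{\partial\Delta_k}\omega+\varepsilon_{k+1}\int_{\Delta_k}\iota_T\omega. \tag{7}$$

With our orientations, $\partial\Delta_k=-\sum_{j=0}^k(-1)^j\delta_j(\Delta_{k-1})$ for $k\geq1$, and $\partial\Delta_0=0$. By Lemma 2(iv), the first term of (7) is $\tau_g(bc)(X)$.

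It remains to identify the second term with $\tau_g(\mathcal Bc)(X)$. Only the component of $\omega$ containing all of $dt_0,\dots,dt_k$ contributes to it. The summand of $z$ in $1\otimes A^{\otimes k}$ produces no $dt_0$, and it is also killed by $\mathcal B$. So we may assume $z\in A^{\otimes(k+1)}$.

Since $e^{uX}$ commutes with $\gamma$, the equivariance of $c$ gives $e^{-uX}z=z$. By Lemma 2(ii), $\omega$ is invariant under the flow of $T$. In unit time this flow sweeps $\Delta_k$ over the prism
$$Q=\{t\in\Lambda_k:0\le t_0\le1\},$$
which we orient by $dt_0\cdots dt_k$. Hence $\int_{\Delta_k}\iota_T\omega=\int_Q\omega$.

Cut $Q$ into the pieces $t_{k-i}\le1\le t_{k-i+1}$, for $0\le i\le k$. The $i$-th piece is $\rho^i(\Sigma)$, where
$$\Sigma=q(\Delta_{k+1})=\{0\le t_0\le\dots\le t_k\le1\}.$$
The map $\rho$ has determinant $(-1)^k$, so Lemma 2(iii) gives
$$\int_Q\omega=\sum_{i=0}^k(-1)^{ki}\int_\Sigma\omega(r^iz)=\int_{\Delta_{k+1}}\omega(\mathcal Bz).$$
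The second term of (7) is therefore $\tau_g(\mathcal Bc)(X)$. Thus $d^\alpha\tau_g=\tau_g(b+\mathcal B)$, and the theorem is proved. $\blacksquare$

## 4. Examples and comparison with the original formula

This section is not needed for the proof.

**The untwisted case.** Let $S$ be a point, $L$ trivial and $B_G=0$. Then $A=C^\infty(M)$ and every arc equals $1$. For $c(ge^X)=a_0\otimes\dots\otimes a_k$, formula (6) becomes
$$\int_{\Delta_k}a_0\,d(e^{-t_1X}a_1)\cdots d(e^{-t_kX}a_k)\big|_{M^g}\,dt .$$
This is the equivariant Hochschild–Kostant–Rosenberg map of Block and Getzler.

**A point.** Let $M$ be a point, $S=G$ with Haar measure of mass one, $L$ trivial and $B_G=0$. This is the simplest case of the setting of [TX]. The target has zero differential, and only the degree-zero component $c_0$ of a chain contributes:
$$\tau_g(c)(X)=\int_Gc_0(\gamma)(s,s\gamma^{-1})\,ds,\qquad\gamma=ge^X. \tag{8}$$
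For an irreducible character $\chi$, the kernel $e(s,s')=\chi(1)\chi(ss'^{-1})$ is an invariant idempotent. Its Chern character is a cycle in the product complex with degree-zero component $e$. Formula (8) sends it to the germ of $\chi(1)\chi(ge^X)$. So on homology the maps $\tau_g$ recover the characters of $G$.

**Why the original formula must be changed.** In the same example, the formula of [TX, Theorem 3.6], with the trace $\mathrm{Tr}_g$ of [TX, §4.4], is (8) with $sg^{-1}$ in place of $s\gamma^{-1}$. Take $G=\mathbb R/\mathbb Z$ and $g=0$, and put
$$a_0(s,s')=e^{-2\pi is'},\qquad a_1(s,s')=e^{2\pi is}.$$
The constant map $c=a_0\otimes a_1$ is an equivariant chain, and
$$(bc)(\gamma)(s,s')=1-e^{2\pi i(s-s'-\gamma)}.$$
A chain map must send $(b+\mathcal B)c$ to zero. Formula (8) sets $s'=s-X$ and does give zero. The formula of [TX] sets $s'=s$ and gives the nonzero germ $1-e^{-2\pi iX}$.

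The cause is that $\mathrm{Tr}_g$ does not commute with the contraction $\iota_X$, as the abstract theorem in [TX] requires. In this example it kills all one-forms, but not their contractions. What is missing is the motion generated by $X$ along the fibres of $Y\to M$, and in (5) the arcs supply it.
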